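# Fallback versus random matching: a short proof and the exact range of the theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Yan, Castro, Frazier, Ma and Nazerzadeh [1] makes two assertions about *flexibility reservation with fallback* (FRfb). The first is that its throughput is always at least that of random matching. The second is that truthful reporting is weakly dominant for specialized agents.

We give a short proof of the second assertion in full generality. The first cannot be proved at full strength because it is false, even with Poisson arrivals and in equilibrium. We determine exactly the parameters for which it holds for all arrival processes. For all of them we prove it, in a stronger pathwise form, by a half-page pairing argument.

## 1. The model and the stated theorem

We use the model of [1]. Agents and jobs have types $0,1,\dots,J$, where $J\ge1$. An agent of type $0$ is *flexible* and is compatible with every job. An agent of type $i\ge1$ is a *specialist* and is compatible only with jobs of type $i$.

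The system starts empty. Agents and jobs arrive according to arbitrary exogenous counting processes with finite long-run rates. Periodic arrivals and zero rates are allowed, as in [1, Proposition 3]. Each waiting agent abandons after an independent exponential patience time of rate $\theta>0$.

An arriving job is offered to the waiting agents one at a time, instantaneously. A compatible agent accepts it and leaves. An incompatible agent rejects it, and the job then survives with probability $p\in[0,1]$. Equivalently, the job can make at most $K$ offers, where $\mathbb P(K>k)=p^k$ for $k\ge1$. A job that nobody accepts is lost.

Each job draws an independent, uniformly random *ranking* of the waiting agents. The two policies use it as follows.

- **RND** makes offers in rank order.
- **FRfb** keeps queues $0,\dots,J$. It offers a type-$j$ job first to queue $j$, then to queue $0$ (if $j\neq0$), and then to all remaining queues together (the *fallback*). Within each of these priority classes it uses rank order.

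Under FRfb, each type-$i$ agent independently joins queue $q$ with probability $\sigma_{iq}$. Specialists are *truthful* if $\sigma_{ii}=1$ for all $i\ge1$.

Let $W$ be the time an agent would wait for a match if she never abandoned. With match value $v>0$ and waiting cost $c\ge0$, her utility is
$$(v+c/\theta)\,\mathbb E e^{-\theta W}-c/\theta .$$
She therefore maximizes her probability $\mathbb E e^{-\theta W}$ of being matched. If $M(t)$ counts the matches up to time $t$, the throughput is $\mathrm{TP}=\limsup_{t\to\infty}\mathbb E M(t)/t$.

Theorem 1 of [1] asserts the following for all $J$, $p$, $\theta$ and all arrival processes.

> **(A)** If specialists are truthful, then $\mathrm{TP}(\mathrm{FRfb};\sigma)\ge \mathrm{TP}(\mathrm{RND})$, whatever the strategy of the flexible agents.
>
> **(B)** Under FRfb, joining her own queue is weakly dominant for a specialist.

**Why (A) is false.** Take $J=2$, $p=1$ and $\sigma_{01}=1$. A flexible agent $F$ and specialists $S_1,S_2$ are waiting, and jobs of types $2,1,2$ arrive in quick succession.

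- FRfb gives the first job to $S_2$. It gives the second to $F$ or $S_1$ with equal probability, since both are in queue 1. The third job is matched exactly when $F$ remains. The expected number of matches is $5/2$.
- With probability $1/2$, RND gives the first job to $S_2$ and also averages $5/2$. Otherwise it gives that job to $F$, and all three jobs are matched. The expected number of matches is $11/4$.

Repeating this pattern at long intervals violates (A). Section 5 gives the details.

## 2. Previous work and new results

The only proof of (A) and (B) that I know is the one in [1], and I know of no earlier correction. References to [1] are to its January 2026 arXiv revision; I have not compared it with the journal text.

The argument for (A) in [1] uses a lemma on the success probability of an offer sequence, an induction on the value function of RND, and a second induction comparing the two policies case by case. One step of the second induction is invalid (see the remark in Section 5). The argument for (B) assumes that a type-$i$ specialist can be matched only in queue $i$ or queue $0$, which overlooks the fallback.

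We prove the following.

**Theorem 1.** *Fix $J$, $p$, $\theta$ and a profile $\sigma$ with truthful specialists. The inequality $\mathrm{TP}(\mathrm{FRfb};\sigma)\ge\mathrm{TP}(\mathrm{RND})$ holds for all arrival processes if and only if*
$$J=1,\qquad\text{or}\qquad p=0,\qquad\text{or}\qquad \sigma_{00}=1. \tag{1}$$
*Under (1), the systems can be coupled so that $M^{\rm FRfb}(t)\ge M^{\rm RND}(t)$ for all $t$.*

**Theorem 2.** *Assertion (B) holds for all $J$, $p$, $\theta$, all arrival processes and all strategies of the other agents.*

**Theorem 3.** *There is an instance with independent Poisson arrivals that has exactly one equilibrium with truthful specialists, and (A) fails at that equilibrium.*

Sections 3 and 4 are the replacement for the proof in [1]. They use no value functions, no formula for success probabilities and no outside results. Sections 5 and 6 give the counterexamples. Section 7 shows that, when $p=1$, a modified policy satisfies both (A) and (B) for every $J$.

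**Credit.** The intuition that FRfb conserves flexible agents comes from [1]. The throughput inequality for $\sigma_{00}=1$ also follows from the first-best result [1, Proposition 2]. Akgun, Righter and Wolff [2] prove related "dedicated customers first" results. Running two matching systems on common random preference lists is a standard device; see Moyal, Bušić and Mairesse [3]. The simplification here comes from pairing the *waiting* agents of the two systems and letting the pairs change over time.

## 3. The pairing proof: (1) is sufficient

Run both policies on the same arrivals. Let $X$ be the set of agents waiting under FRfb, and $Y$ the set waiting under RND. We maintain one invariant:

> $(*)$ Each $x\in X$ has a *partner* $\varphi(x)\in Y$, and different agents have different partners. The partner of a specialist is a specialist of the same type.

In particular, $x$ is compatible with every job that $\varphi(x)$ is compatible with. Deleting an agent from $X$ preserves $(*)$. So does deleting an agent of $Y$ who is nobody's partner.

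**Arrivals and abandonments.** Pair each arriving agent with her own copy. Let each $x\in X$ abandon exactly when her current partner does. Patience is memoryless and partners are distinct, so the agents of $X$ abandon independently at rate $\theta$, as they should.

**Jobs.** Give a type-$j$ job the same $K$ in both systems. Rank $Y$ uniformly at random, and rank the agents of $X$ in the order of their partners. This ranking of $X$ is also uniform.

The invariant can break only if RND matches some partner $\varphi(x)$. In that case $x$ is compatible with the job and is among the first $K$ agents of $X$. We claim that *FRfb matches some agent $x'$, and if $x$ is a specialist then $x'$ has the same type as $x$.* Note that everyone in queue $j$ or queue $0$ is compatible with the job, because specialists are truthful.

- *Suppose $x$ is flexible.* If queue $j$ or queue $0$ is nonempty, the first offer is accepted. Otherwise FRfb offers the job to all of $X$ in rank order, so $x$ or someone before her accepts it.
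- *Suppose $x$ is a specialist.* Then she has type $j\ge1$ and waits in queue $j$, so the job goes to the top-ranked agent $x'$ of that queue. If $\sigma_{00}=1$, the queue contains only type-$j$ specialists. If $J=1$ (everyone is compatible with this job) or $p=0$ (there is only one offer), RND succeeded on its first offer. Then $x$ is ranked first, and $x'=x$.

This proves the claim. If $x'\neq x$, give $x$ the former partner of $x'$. This restores $(*)$.

**Counting.** At all times $|X|\le|Y|$, and every abandonment under FRfb is accompanied by one under RND. In both systems,
$$\text{matches}=\text{agents arrived}-\text{agents who abandoned}-\text{agents waiting}.$$
Hence $M^{\rm FRfb}(t)\ge M^{\rm RND}(t)$ for all $t$. ∎

## 4. Proof of Theorem 2

Tag a type-$i$ specialist $a$ who never abandons. In system I she joins queue $i$, and in system II she joins some other queue. Both systems run FRfb. They have the same arrivals, and the other agents have the same queue choices and patience times. Each job has the same $K$ in both systems, and the same ranking of all agents who have arrived so far.

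Let $X$ and $Y$ be the sets of agents waiting in I and II. We show that $X\subseteq Y$ until $a$ is matched in I. Since $a\in X$ until then, she is matched in I no later than in II, which proves the theorem.

We have $X=Y$ when $a$ arrives. The inclusion can break only when II matches a job to some $y\in X$. It suffices to show that I then matches this job to $y$ or to $a$.

The agents ahead of $y$ in the offer order of II are all incompatible with the job, and there are fewer than $K$ of them. Agents other than $a$ have the same relative order in the two systems.

- *The job is not of type $i$.* Then $y\ne a$. Queue $i$ is in the last priority class, so $a$ stands no earlier in I than in II relative to any other agent. Thus everyone ahead of $y$ in I is ahead of $y$ in II, and I matches $y$.
- *The job is of type $i$.* Queue $i$ is the first priority class, so $a$ stands no later in I than in II relative to any other agent. Let $w$ be whichever of $a$ and $y$ comes first in I (they may coincide). Then $w$ is compatible, and everyone ahead of $w$ in I is ahead of $y$ in II. So I matches $w$. ∎

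## 5. Condition (1) is necessary

Suppose $J\ge2$, $p>0$ and $\sigma_{00}<1$. Relabel the specialist types so that $\sigma_{01}>0$. We first ignore abandonment and construct a finite arrival sequence on which RND makes more matches in expectation.

**Step 1: the core sequence.** Suppose the only waiting agent is a flexible agent $F$, who is in queue 1 under FRfb. Let $S_i$ denote a type-$i$ specialist, and let the next arrivals be
$$S_2,\quad\text{a type-2 job},\quad S_1,\quad\text{a type-1 job},\quad m\ge1\text{ type-2 jobs}.$$

FRfb gives the first job to $S_2$, and the second to $F$ or $S_1$ with equal probability. It makes a third match exactly when $F$ remains. Its expected number of matches is $5/2$.

With probability $1/2$, RND gives the first job to $S_2$ and also averages $5/2$. Otherwise it gives that job to $F$. The type-1 job is then lost exactly when it is offered to $S_2$ first and does not survive, which has probability $r=(1-p)/2$. Agent $S_2$ stays unmatched exactly when this happens and each of the last $m$ jobs is lost in the same way at $S_1$. That has probability $r^{m+1}$.

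The expected advantage of RND is therefore
$$g=\tfrac12\left(3-r-r^{m+1}-\tfrac52\right)=\frac p4-\frac{r^{m+1}}2 .$$
Fix $m$ large enough that $g>0$.

**Step 2: placing $F$ in queue 1.** If $\sigma_{01}=1$, simply let $F$ arrive first. In general, precede the core sequence by $n$ flexible agents followed by $n-1$ jobs. For each $k\ne1$, let
$$n_k=\Big\lceil\Big(\sigma_{0k}+\frac{\sigma_{01}}{2J}\Big)n\Big\rceil$$
of these jobs have type $k$, and let the rest have type 1. This is possible for large $n$, because $\sum_{k\ne1}n_k\le(1-\sigma_{01}/2)n+J$.

Both policies match all $n-1$ jobs and leave one flexible agent. Suppose that under FRfb she is in queue $k\ne1$. Then queue $k$ never emptied, so it took all $n_k$ type-$k$ jobs, and more than $n_k$ agents must have joined it. By the law of large numbers, the probability $\delta_n$ that this happens for some $k\ne1$ tends to $0$.

The core sequence yields at most three matches. So for large $n$, the expected advantage of RND on the whole sequence is at least $\gamma:=g-\delta_n/2>0$. Fix such an $n$.

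**Step 3: repetition, with abandonment.** Let $b$ be the total number of arrivals in the sequence. Repeat it with period $L>1$, placing its arrivals in the first $1/L$ time units of each period.

Call a period *bad* if the patience of an agent from an earlier period extends into it, or if one of its own agents has patience at most $1/L$. This event depends only on patience times, and its probability is at most
$$\eta_L=b\sum_{k\ge1}e^{-\theta(kL-1/L)}+\frac{b\theta}{L},$$
which tends to $0$ as $L\to\infty$.

In a period that is not bad, both systems start empty and run as in Steps 1 and 2. So for large $L$, the expected advantage of RND in every period is at least $(1-\eta_L)\gamma-\eta_Lb>0$. Hence $\mathrm{TP}(\mathrm{RND})>\mathrm{TP}(\mathrm{FRfb};\sigma)$. This completes the proof of Theorem 1. ∎

**Remark (the invalid step in [1]).** Case 2 of the proof in [1] uses the inequality
$$M^{\rm FRfb}_{k-1}(Q-e_j,t')\ge M^{\rm FRfb}_{k-1}(Q-e_{0,j},t').$$
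It says that, under FRfb, a flexible agent in queue $j$ is worth at least as many future matches as a type-$j$ specialist. The lemma cited for it says only that an extra agent adds at most one expected match under RND.

The inequality is false. Let $J=2$ and $p=1$, and let queue 1 hold one specialist and one flexible agent. Put one agent in queue 2, and send jobs of types $0,1,2$. If that agent is a specialist, there are 3 matches. If she is flexible, the expected number is $\frac12\cdot3+\frac12\cdot\frac52=\frac{11}4$.

## 6. Proof of Theorem 3

Take $J=2$ and $p=\theta=1$. Agents and jobs arrive as independent Poisson processes with respective rates
$$(\lambda_0,\lambda_1,\lambda_2)=(1,\,2N,\,1),\qquad(\mu_0,\mu_1,\mu_2)=(0,\,N,\,\tfrac12),$$
where $N$ is a large multiple of 4. Specialists are truthful, which is a best response by Theorem 2. The idea is that FRfb saves flexible agents from type-2 jobs only to spend them on type-1 jobs, which do not need them.

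Let $f,z,s$ be the numbers of waiting agents of types $0,1,2$. Under either policy, the system is a Markov chain dominated by the same system without jobs. It is therefore positive recurrent, and we work in steady state. There $f,z,s$ are dominated by Poisson variables with means $1,2N,1$, so all their moments are finite.

**Step 1: $z$ is close to $N$.** The bounds in this step hold for both policies and every strategy of the flexible agents.

Let $h$ be the probability, given the state, that a type-1 job goes to a specialist. If $z>0$ then $h\ge z/(z+f)$, so always $z(1-h)\le f$. The count $z$ rises at rate $2N$ and falls at rate $z+Nh$.

Balancing the flow between levels $k$ and $k+1$ gives
$$2N\,\mathbb P(z=k)\le(N+k+1)\,\mathbb P(z=k+1).$$
Thus $\mathbb P(z=k)\le(3/4)^{N/2-k}$ for $k\le N/2$, and
$$\mathbb P(z\le N/4)\le4\,(3/4)^{N/4}. \tag{2}$$

The mean drift of $z$ is zero, so $\mathbb E(z+Nh)=2N$. The mean drift of $(z-N)^2$ is also zero, so $\mathbb E[2(z-N)(2N-z-Nh)]+4N=0$. Rearranging,
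$$\mathbb E(z-N)^2=N\,\mathbb E[(z-N)(1-h)]+2N\le N\,\mathbb Ef+2N\le3N. \tag{3}$$

**Step 2: the equilibrium.** An arriving agent sees the steady state, because arrivals are Poisson [4]. Since $p=1$, she does not affect the other agents until she is matched.

A type-1 specialist is matched with probability $1-\mathbb Ez/(2N)$, which tends to $1/2$ by (3). A flexible agent in queue 1 does at least as well, since she receives the same offers until she accepts one.

A flexible agent in queue 0 or 2 can be matched only if, during her patience time, a type-2 job arrives or a type-1 job finds $z=0$. This has probability at most $1/3+N\,\mathbb P(z=0)$, which tends to $1/3$ by (2).

These bounds are uniform over the strategy of the other flexible agents. So for large $N$, queue 1 is always strictly best, and $\sigma_{01}=1$ is the unique equilibrium strategy. Fix this strategy.

**Step 3: the limit $N\to\infty$.** Under both policies, type-1 jobs are lost at rate at most $N\,\mathbb P(z=0)\to0$. A type-2 job is lost exactly when $f=s=0$. Therefore
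$$\mathrm{TP}=N+\tfrac12\,\mathbb P(f+s>0)+o(1). \tag{4}$$

When $f=k\ge1$, type-1 jobs remove flexible agents at rate $Nk/(z+k)$ under both policies. For fixed $k$, this rate tends to $k$ in probability by (3). It is at most $4k$ when $z>N/4$, and at most $N$ always. By (2), it therefore tends to $k$ in $L^1$.

The laws of $(f,s)$ are tight, and the flow-balance equation at each value of $(f,s)$ has finitely many terms. Hence every subsequential limit law solves the balance equations of the following *limit chain*:

- Flexible agents and type-2 specialists each arrive at rate 1.
- Each flexible agent leaves at rate 2, and each specialist leaves at rate 1.
- At rate $1/2$, a job removes one agent if any is present. FRfb chooses a specialist when possible. RND chooses uniformly.

For each policy this chain is irreducible and non-explosive. So the law of $(f,s)$ converges to its unique stationary law.

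**Step 4: comparing the limit chains.** Couple the two limit chains using the pairing $(*)$. Each FRfb agent leaves whenever her partner leaves without a job. A flexible agent whose partner is a specialist has, in addition, her own rate-1 departure clock. This gives the correct rates.

If a job removes $\varphi(x)$ under RND, it removes some $x'$ under FRfb, and $x'$ is a specialist if $x$ is. Re-pairing as in Section 3 preserves $(*)$. Thus the FRfb chain is empty whenever the RND chain is.

The coupled process regenerates each time the RND chain empties, and the cycles have finite mean length. With positive probability, a cycle begins as follows. A flexible agent and a specialist arrive. A job takes the flexible agent under RND and the specialist under FRfb. Then the extra clock of the remaining FRfb agent rings. Now the FRfb chain is empty and the RND chain is not.

So the stationary probability of being empty is strictly larger under FRfb. By (4), $\mathrm{TP}(\mathrm{RND})-\mathrm{TP}(\mathrm{FRfb};\sigma)$ converges to a positive constant as $N\to\infty$. ∎

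## 7. A repair for every $J$ when $p=1$

Let **POOL** be the policy that offers every job first to queues $1,\dots,J$ together, and then to queue $0$. Suppose $p=1$ and all agents are truthful. Then POOL uses a compatible specialist whenever there is one, and a flexible agent otherwise. It thus makes the same matches as the full-information flexibility reservation policy of [1].

**Proposition 4.** *If $p=1$, then (A) and (B) hold with POOL in place of FRfb, for every $J$ and all arrival processes.*

*Proof.* Use the coupling of Section 3 with a stronger invariant: every agent outside queue $0$ has a partner of her own type. Suppose RND matches $\varphi(x)$.

If $x$ is outside queue $0$, the agents ahead of her under POOL have the same types as their partners, who all rejected the job. So POOL matches $x$. If $x$ is in queue $0$, she is flexible. Since $p=1$, POOL matches some $x'$, and if $x'\ne x$ then $x$ takes the former partner of $x'$. The invariant is preserved in both cases, and the counting in Section 3 gives (A).

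For (B), since $p=1$, a tagged specialist does not affect the other agents until she is matched. Her own queue is in the first priority class for every job, so no other queue gets her matched sooner. ∎
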